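# An elementary proof of two-point concentration for Galton–Watson trees with small martingale limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condition a Galton–Watson tree with minimal offspring number at least two on its martingale limit being less than ε. Berestycki, Gantert, Mörters and Sidorova proved that the first generation of non-minimal size is then concentrated on two explicit values. Their proof uses complex saddle-point analysis and the sharp tail asymptotics of Fleischmann and Wachtel. We give a short real-variable proof that uses neither. We show that, over the relevant generations, the conditioned law is at most a constant times the law of a tree with independent branching. The only local estimate needed is Stirling's formula for the binomial distribution.

## 1. Introduction

Let $(Z_k)$ be a Galton–Watson process with $Z_0=1$ and non-constant offspring variable $N$, and put $p_j=P(N=j)$. Assume that
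$$\mu:=\min\{j:p_j>0\}\ge2,\qquad E[N\log N]<\infty .$$
Write
$$a=EN,\qquad \lambda=\min\{j>\mu:p_j>0\},\qquad d=\lambda-\mu,\qquad \alpha=\frac{\log\mu}{\log(a/\mu)} .$$
By the Kesten–Stigum theorem, $W=\lim Z_k/a^k$ is almost surely positive and has mean one. It is not constant, since $E[W\mid Z_1]=Z_1/a$. Put
$$K=\min\{k:Z_k>\mu^k\},\qquad P_\varepsilon=P(\,\cdot\mid W<\varepsilon).$$

**Theorem.** *Let $H$ be the function defined in (5) below, which is continuous and multiplicatively periodic with period $a/\mu$. Let*
$$\gamma=\gamma(\varepsilon)=\frac{\log(1/\varepsilon)}{\log(a/\mu)}-\frac{\log\log(1/\varepsilon)}{\log\mu}+H(\varepsilon).$$
*Then, as $\varepsilon\downarrow0$,*
$$P_\varepsilon\big(K\in\{\lceil\gamma\rceil,\lceil\gamma\rceil+1\}\big)=1-O\Big(\frac1{\log(1/\varepsilon)}\Big).$$

### Previous work

Biggins and Bingham [4] found the asymptotics of $\log P(W<\varepsilon)$, and Fleischmann and Wachtel [6] found those of $P(W<\varepsilon)$ itself. Berestycki, Mörters and Sidorova [3] used logarithmic asymptotics to show that $K\to\infty$ in $P_\varepsilon$-probability.

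The theorem above, with error $o(1)$, is the main result of Berestycki, Gantert, Mörters and Sidorova [2, Theorem 2]. Their proof is the only one I know of. It computes $P_\varepsilon(K>k)$ as a quotient of two sharp asymptotic formulas. The denominator is the main theorem of [6]. The numerator requires Fourier inversion, a contour shift, estimates for the Böttcher function in a complex sector, and a saddle-point expansion, together with several further lemmas from [6]. Sidorova [7] later treated processes with immigration by the same inversion method.

### What is new

We prove the theorem under the same hypotheses and with the same function $H$, without complex analysis, characteristic functions or any known result on the tail of $W$. There are two steps.

1. Weight the law of the tree by $e^{-tW}$ for a suitable $t$. Individuals still reproduce independently, so the distribution of $K$ is an explicit product (Section 3).
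2. Show that $P_\varepsilon$ is at most a constant times the weighted law, up to a generation well beyond $\gamma$ (Section 4). This comparison replaces both sharp asymptotic formulas.

Section 5 is not needed for the theorem. It shows that the comparison also gives the two refinements in [2, Theorems 4 and 5], and proves a conjecture from [2] about the later growth of the tree. We do not recover the exact tail asymptotics of [6], and do not need them.

The general tools are classical. Exponential tilting goes back to Cramér, and comparing conditioned with tilted laws is the idea behind the Gibbs conditioning principle [5]. The series (3) is the usual one for the Böttcher function, as in [2, 6]. Extracting coin tosses from a general random variable is a standard device in anti-concentration; see [1].

**Conventions.** Throughout, $\varepsilon$ is sufficiently small. Positive constants $c,C$ may change from line to line and depend only on the offspring law unless indicated. We write $x\asymp y$ for $cy\le x\le Cy$.

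## 2. The choice of tilt

Let $\mathcal F_k$ be generated by the tree up to generation $k$. The branching property gives
$$W=a^{-k}\sum_{i=1}^{Z_k}W_i, \tag{1}$$
where, given $\mathcal F_k$, the $W_i$ are independent copies of $W$. Put
$$f(z)=Ez^N,\qquad \varphi(s)=Ee^{-sW},\qquad L=-\log\varphi .$$
By (1), $\varphi(as)=f(\varphi(s))$. For $s>0$, let $Q_s$ be the law on trees with density $e^{-sW}/\varphi(s)$ with respect to $P$. Then
$$E_{Q_s}W=L'(s),\qquad \operatorname{Var}_{Q_s}W=-L''(s)>0. \tag{2}$$

**Lemma 1.** *The limit $B(s)=\lim_k\mu^{-k}L(a^ks)$ exists for $s>0$, is twice continuously differentiable, and satisfies*
$$B(as)=\mu B(s),\qquad B>0,\qquad B'>0,\qquad B''<0 .$$
*The function $B-L$ is bounded on $(0,\infty)$. The functions $s(B-L)'(s)$ and $s^2(B-L)''(s)$ are bounded on $[1,\infty)$.*

*Proof.* Let $G(z)=\log\sum_{j\ge\mu}p_jz^{j-\mu}$ and $g=G\circ\varphi$. Then $\log p_\mu\le g\le0$ and $L(as)=\mu L(s)-g(s)$. Iteration gives
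$$B(s)=L(s)-\sum_{j\ge0}\mu^{-j-1}g(a^js). \tag{3}$$
So the limit exists, $B(as)=\mu B(s)$, $B\ge L>0$, and $B-L$ is bounded.

Fix $s_0>0$. The function $G$ is smooth on $[0,\varphi(s_0)]\subset[0,1)$, and
$$|s^i\varphi^{(i)}(s)|=E[(sW)^ie^{-sW}]\le1\qquad(i=1,2).$$
By the chain rule, $sg'(s)$ and $s^2g''(s)$ are bounded on $[s_0,\infty)$. Hence (3) can be differentiated twice term by term, and the derivative bounds follow.

Finally, $e^g$ is the Laplace transform of a sum of $N-\mu$ independent copies of $W$, so $g$ is convex. Thus $B''\le L''<0$. A positive, strictly concave function on $(0,\infty)$ has positive derivative. ∎

Since $B'(as)=(\mu/a)B'(s)$, the function $B'$ decreases continuously from $\infty$ to $0$. Define $t=t(\varepsilon)$, $M$ and $n$ by
$$B'(t)=\varepsilon,\qquad M=\varepsilon^{-\alpha},\qquad n=\lfloor\log_at\rfloor .$$
Replacing $\varepsilon$ by $\varepsilon\mu/a$ multiplies $t$ by $a$. It multiplies each of $M$, $B(t)$, $t\varepsilon$, $t^2|B''(t)|$ and $\mu^{\log_at}$ by $\mu$. The ratios of these five quantities are therefore positive, continuous and multiplicatively periodic in $\varepsilon$. In particular,
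$$B(t)\asymp t\varepsilon\asymp t^2|B''(t)|\asymp\mu^n\asymp M, \tag{4}$$
and
$$H(\varepsilon):=\log_\mu\frac{d\,B(t)}{\alpha M} \tag{5}$$
is continuous and multiplicatively periodic with period $a/\mu$.

This is the function $H$ of [2, Section 4]. In the notation used there, $b\circ\varphi=-B$ and $u_1=t(y)$, where $y/\varepsilon$ is an integer power of $a/\mu$. So the formula there equals our $H(y)=H(\varepsilon)$.

The definition of $\gamma$ now reads
$$\mu^\gamma=\frac{d\,B(t)}{\log M}\asymp\frac M{\log M}. \tag{6}$$
By (4), $n-\gamma\to\infty$. From now on, write $Q=Q_t$ and $\ell=\lceil\gamma\rceil$.

## 3. The theorem for the tilted tree

Put $\sigma_k=\varphi(t/a^k)$, so that $\sigma_{k-1}=f(\sigma_k)$. By (1), the density of $Q$ factorises as
$$\frac{e^{-tW}}{\varphi(t)}=\frac{\sigma_k^{Z_k}}{\sigma_0}\prod_{i=1}^{Z_k}\frac{e^{-(t/a^k)W_i}}{\sigma_k}.$$
Its restriction to $\mathcal F_k$ thus has density $\sigma_k^{Z_k}/\sigma_0$, which is $\sigma_k^{Z_k}/f(\sigma_k)^{Z_{k-1}}$ times the density on $\mathcal F_{k-1}$. We read off two properties of $Q$.

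* **(Q1)** Given $\mathcal F_k$, the $W_i$ in (1) are independent, each with the law of $W$ under $Q_{t/a^k}$.
* **(Q2)** Given $\mathcal F_{k-1}$, the individuals of generation $k-1$ reproduce independently, each having $j$ children with probability $p_j\sigma_k^j/f(\sigma_k)$.

Let $q_k$ be the probability of more than $\mu$ children in (Q2). Then $p_\lambda\sigma_k^d\le q_k\le\sigma_k^d/p_\mu$. Lemma 1 and (6) give, uniformly in $k\ge1$,
$$q_k\asymp e^{-dL(t/a^k)}\asymp e^{-d\mu^{-k}B(t)}=M^{-\mu^{\gamma-k}}. \tag{7}$$
Set $\theta_k=\mu^kM^{-\mu^{\gamma-k}}$. By (Q2), and because the right side of (7) increases with $k$,
$$Q(K>k)=\prod_{j=1}^k(1-q_j)^{\mu^{j-1}},\qquad \sum_{j=1}^k\mu^{j-1}q_j\asymp\theta_k. \tag{8}$$
Consequently
$$Q(K\le k)\le C\theta_k,\qquad Q(K>k)\le e^{-c\theta_k}. \tag{9}$$
Since $\ell-1<\gamma\le\ell$, (6) gives
$$\theta_{\ell-1}\le\frac{\mu^\gamma}{M}\le\frac C{\log M},\qquad \theta_{\ell+1}\ge\frac{\mu^\gamma}{M^{1/\mu}}\ge\frac{c\sqrt M}{\log M}.$$
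Therefore
$$Q\big(K\notin\{\ell,\ell+1\}\big)\le \frac C{\log M}. \tag{10}$$

## 4. From the tilted tree to the conditioned tree

**Lemma 2.**

*(a) $P_\varepsilon(A)\le C\,Q(A)$ for every $A\in\mathcal F_n$.*

*(b) For each $\delta>0$ there is $c_\delta>0$ such that, for all small $\varepsilon$, every $A\in\mathcal F_n$ with $Q(A)\ge\delta$ has $P_\varepsilon(A)\ge c_\delta$.*

*(c) $P_\varepsilon(A)\le C\sqrt M\,Q(A)$ for every event $A$.*

Only (a) is needed for the theorem. The other parts come from the same argument.

We use two standard consequences of Stirling's formula for the binomial probabilities $\beta_m(r)=\binom mr\pi^r(1-\pi)^{m-r}$, $0\le r\le m$. Uniformly for $\pi$ in a compact subset of $(0,1)$, and for each fixed $T$,
$$\beta_m(r)\le\frac C{\sqrt{m+1}}\ \text{ for all } r,\qquad \beta_m(r)\ge\frac{c_T}{\sqrt{m+1}}\ \text{ if }|r-\pi m|\le T\sqrt{m+1}. \tag{11}$$

*Proof of Lemma 2.* Put $X=t(W-\varepsilon)$ and $h(x)=e^x\mathbf 1_{\{x<0\}}$. By the definition of $Q$,
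$$P_\varepsilon(A)=\frac{E_Q[h(X);A]}{E_Q[h(X)]}.$$
We shall prove that, for $A\in\mathcal F_n$,
$$E_Q[h(X);A]\le \frac{C\,Q(A)}{\sqrt M}, \tag{12}$$
$$E_Q[h(X);A]\ge\frac{c_\delta}{\sqrt M}\qquad\text{if }Q(A)\ge\delta. \tag{13}$$
Taking $A$ to be the whole space then gives $E_Q[h(X)]\asymp M^{-1/2}$. Parts (a), (b) and (c) follow from (12), (13) and $h\le1$, respectively.

**Step 1: a binomial variable inside $X$.** Let $u=t/a^n\in[1,a)$, and let $\nu$ be the law of $W$ under $Q_u$. By (Q1),
$$X=u\sum_{i=1}^{Z_n}W_i-t\varepsilon,$$
where, given $\mathcal F_n$, the $W_i$ are independent with law $\nu$.

Since $W$ is positive and not constant, we can fix compact intervals $I_0,I_1\subset(0,\infty)$ with $\max I_0<\min I_1$ and $P(W\in I_j)>0$ for $j=0,1$. Then
$$\nu(I_j)\ge e^{-a\max I_1}P(W\in I_j)\ge c .$$
So $\rho=\nu(I_0\cup I_1)$ is bounded away from $0$, and $\pi=\nu(I_1)/\rho$ is bounded away from $0$ and $1$.

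Call an index $i$ *active* if $W_i\in I_0\cup I_1$. Generate the first $n$ generations and $X$ in two stages.

* First sample the $n$ generations under $Q$. Declare each $i\le Z_n$ active independently with probability $\rho$, and let $J$ be the number of active indices. For each inactive index, sample $W_i$ from $\nu$ conditioned to avoid $I_0\cup I_1$. For each active index, sample both a low value from $\nu(\cdot\mid I_0)$ and a high value from $\nu(\cdot\mid I_1)$. All these values are sampled independently.

  Let $\mathcal G$ be the σ-field generated by this stage. For $0\le r\le J$, let $x_r$ be the value of $X$ obtained when the first $r$ active indices take their high values and the others take their low values.

* Then, given $\mathcal G$, sample $R\sim\mathrm{Bin}(J,\pi)$ and set $X=x_R$.

This gives the correct joint law of the first $n$ generations and $X$, because the law of the sum depends on the number of high values and not on their positions. We keep the symbol $Q$ for this construction. Thus
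$$E_Q[h(X)\mid\mathcal G]=\sum_{r=0}^J\beta_J(r)h(x_r),\qquad \eta\le x_{r+1}-x_r\le D, \tag{14}$$
with the constants $\eta=\min I_1-\max I_0>0$ and $D=a\max I_1$.

Given $\mathcal F_n$, we have $J\sim\mathrm{Bin}(Z_n,\rho)$. Since $Z_n\ge\mu^n\ge cM$,
$$E_Q\Big[\frac1{J+1}\,\Big|\,\mathcal F_n\Big]=\frac{1-(1-\rho)^{Z_n+1}}{\rho(Z_n+1)}\le\frac CM. \tag{15}$$

**Step 2: the upper bound.** The points $x_r$ are at least $\eta$ apart, so $\sum_rh(x_r)\le(1-e^{-\eta})^{-1}$. By (11) and (14),
$$E_Q[h(X)\mid\mathcal G]\le \frac C{\sqrt{J+1}}.$$
Jensen's inequality and (15) give $E_Q[h(X)\mid\mathcal F_n]\le C/\sqrt M$. This proves (12).

**Step 3: the lower bound.** We find one large term in the sum (14). By (2), the choice $B'(t)=\varepsilon$, Lemma 1 and (4),
$$E_QX^2=t^2\big(L'(t)-B'(t)\big)^2+t^2|L''(t)|\le CM. \tag{16}$$
Also $J\min I_0\le X+t\varepsilon$, so $E_Q(R-\pi J)^2\le E_QJ\le CM$. Together with (15), these bounds show that
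$$Y=\frac{X^2+(R-\pi J)^2+J}{M}+\frac M{J+1}$$
has bounded expectation. By Markov's inequality, there is $T=T(\delta)$ with $Q(Y>T)\le\delta/2$.

On $\{Y\le T\}$ we have, with constants depending on $\delta$,
$$J\asymp M,\qquad R=\pi J+O(\sqrt M),\qquad x_R=O(\sqrt M).$$
In particular, both $R$ and $J-R$ are of order $M$. The sequence $(x_r)$ increases by at least $\eta$ at each step, so it changes sign within $O(\sqrt M)$ steps of $R$. Its last negative term is at least $-D$. Hence, for a suitable $T'=T'(\delta)$, the event
$$\Gamma=\Big\{J\le TM,\ \text{and some }r\text{ satisfies }-D\le x_r<0\text{ and }|r-\pi J|\le T'\sqrt{J+1}\Big\}$$
contains $\{Y\le T\}$.

The event $\Gamma$ does not involve $R$, so it belongs to $\mathcal G$. On $\Gamma$, keeping a single term of (14) and using (11) gives
$$E_Q[h(X)\mid\mathcal G]\ge e^{-D}\beta_J(r)\ge \frac{c_\delta}{\sqrt M}.$$
If $A\in\mathcal F_n$ and $Q(A)\ge\delta$, then $A\cap\Gamma\in\mathcal G$ and $Q(A\cap\Gamma)\ge\delta/2$. Integrating over $A\cap\Gamma$ proves (13). ∎

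**Proof of the theorem.** Since $n-\gamma\to\infty$, the event $\{K\notin\{\ell,\ell+1\}\}$ belongs to $\mathcal F_n$ for small $\varepsilon$. By Lemma 2(a) and (10), its $P_\varepsilon$-probability is at most $C/\log M$. Finally, $\log M=\alpha\log(1/\varepsilon)$. ∎

## 5. Further consequences

### Which value occurs, and the size of generation $K$

The following statements are Theorems 4 and 5 of [2]. As there, let
$$\omega=\frac{\varepsilon^{\alpha(\mu^{\gamma-\ell}-1)}}{\log(1/\varepsilon)} .$$

**Corollary 3.** *Along any sequence $\varepsilon\downarrow0$:*

1. *If $\omega\to\infty$, then $P_\varepsilon(K=\ell)\to1$. If $\omega\to0$, then $P_\varepsilon(K=\ell+1)\to1$.*
2. *If $\omega$ stays bounded away from $0$ and $\infty$, then both probabilities are eventually bounded away from $0$ and $1$.*
3. *If $\omega\to\infty$ or $\omega\to0$, then, in $P_\varepsilon$-probability,*
$$\frac{Z_K-\mu^K}{\mu^K\varepsilon^{\alpha\mu^{\gamma-K}}}\longrightarrow c_*:=\Big(\frac\lambda\mu-1\Big)p_\lambda\,p_\mu^{-\frac{\lambda-1}{\mu-1}} .$$

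*Proof.* By (6), $\omega\asymp\theta_\ell$. Part 1 follows from (9), (10) and Lemma 2(a).

In part 2, $\theta_\ell$ is bounded away from $0$ and $\infty$, and $\max_{j\le\ell}q_j\le C\theta_\ell/\mu^\ell\to0$. By (8), both $Q(K>\ell)$ and $Q(K\le\ell)$ are bounded away from zero. Apply Lemma 2(b) to these two events, and then use the theorem.

For part 3, let $k=\ell$ if $\omega\to\infty$, and $k=\ell+1$ if $\omega\to0$. Then $Q(K=k)\to1$, $\theta_k\to\infty$ and $t/a^k\to\infty$, so $\sigma_k\to0$. By (3), $L(s)-B(s)\to(\log p_\mu)/(\mu-1)$ as $s\to\infty$. Hence
$$\mu^k\sigma_k^d\sim p_\mu^{-d/(\mu-1)}\theta_k .$$
By (Q2), under $Q(\cdot\mid K\ge k)$ the variable $Z_k-\mu^k$ is a sum of $\mu^{k-1}$ independent, identically distributed terms. Each has mean asymptotic to $d(p_\lambda/p_\mu)\sigma_k^d$ and second moment $O(\sigma_k^d)$. The sum therefore has mean asymptotic to $c_*\theta_k$ and variance $O(\theta_k)$.

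Chebyshev's inequality gives $(Z_k-\mu^k)/\theta_k\to c_*$ in $Q$-probability. Lemma 2(a) transfers this to $P_\varepsilon$, and part 1 lets us replace $k$ by $K$. ∎

### The size of every generation

Remark (c) after Theorem 5 of [2] conjectures that extra branching stays negligible for roughly $\log\log(1/\varepsilon)/\log\mu$ generations after $K$, and that the tree then grows at its normal rate. By (4) and (6),
$$n=\gamma+\frac{\log\log(1/\varepsilon)}{\log\mu}+O(1),$$
so the next result confirms this.

**Corollary 4.** *Let $z_k=\varepsilon a^k/L'(t/a^k)$. For every $\delta>0$,*
$$P_\varepsilon\Big(\sup_{k\ge0}\Big|\frac{Z_k}{z_k}-1\Big|>\delta\Big)\le C\delta^{-2}\varepsilon^{\alpha/2}.$$
*Moreover, $z_k\sim\mu^k$ as $n-k\to\infty$, and $z_k\sim\varepsilon a^k$ as $k-n\to\infty$.*

*Proof.* By (Q1) and (2),
$$\frac{Z_k}{z_k}-1=\frac{E_Q[X\mid\mathcal F_k]}{t\varepsilon}.$$
Doob's maximal inequality, (16) and (4) bound the $Q$-probability of the event in the statement by $C/(\delta^2M)$. Now apply Lemma 2(c).

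For the last assertions, put $s=t/a^k\asymp a^{n-k}$. Since $B'(s)=(a/\mu)^k\varepsilon$, we have $z_k/\mu^k=B'(s)/L'(s)$. This tends to $1$ as $s\to\infty$, because $s(B-L)'(s)$ is bounded and $sB'(s)\to\infty$. As $s\to0$, we have $L'(s)\to EW=1$, so $z_k\sim\varepsilon a^k$. ∎
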